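# Higgs categories and topological Fukaya categories of punctured surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Higgs category of a Jacobi-finite ice quiver with potential is equivalent to the cosingularity category of its relative Ginzburg algebra. This happens exactly when the Ginzburg algebra is projective over the derived preprojective algebra of the frozen subquiver. We apply this to marked surfaces with punctures, in every simply laced Dynkin type. Regular elements of the Cartan subalgebra at the punctures yield a Jacobi-finite, non-degenerate potential whose Higgs category is the cosingularity category. For surfaces with boundary other than monogons, we identify this category with a topological Fukaya category having one singularity at each puncture.

Non-degeneracy is deduced from a general criterion that also applies to non-rigid potentials.

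## 1 Introduction

The relative Ginzburg algebra $\mathscr G$ of an ice quiver with potential $(Q,F,W)$ gives rise to two categories. The first is Wu's Higgs category $\mathcal H$ [Wu21], a Frobenius exact $\infty$-category designed to categorify the cluster algebra with coefficients of $(Q,F)$. The second is given by Amiot's formula [Ami09] and is called the cosingularity category:
$$\operatorname{CoSing}(\mathscr G)=\mathcal D^{\rm perf}(\mathscr G)/\mathcal D^{\rm fin}(\mathscr G).$$
There is a canonical functor $\Phi\colon\mathcal H\to\operatorname{CoSing}(\mathscr G)$. In general it is far from an equivalence, and its target may vanish.

Christ [Chr22] discovered that $\Phi$ is an equivalence for triangulated surfaces without punctures, and that both sides are then the $1$-periodic topological Fukaya category. This is the case $I=A_1$ of a statement for any simply laced Dynkin diagram $I$. Keller–Liu [KL25] proved that statement for the triangle, and Christ [Chr25b] for all unpunctured surfaces with boundary. The Fukaya category then has coefficients in the $1$-Calabi–Yau cluster category $\mathcal C_I$. The papers [Chr25a, Chr25b] leave open the extension to punctured and closed surfaces. They also leave open the non-degeneracy of the potential, even without punctures.

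This article addresses these problems. Let $\mathbf S$ be a connected marked surface, possibly with punctures and possibly closed. Fix an ideal triangulation $\mathcal T$ without self-folded triangles. Amalgamating Keller–Liu's triangles gives an ice quiver with potential $(Q,F,W_0)$. Each puncture $p$ is surrounded by cycles $c_{p,i}$, one for each vertex $i$ of $I$. For power series $f_{p,i}$ without constant term, we set
$$W_f=W_0+\sum_{p,i}f_{p,i}(c_{p,i}),\qquad \lambda_p=\big(f_{p,i}'(0)\big)_{i\in I}.$$
We call $\lambda_p$ *regular* if $\sum_i\alpha_i\lambda_{p,i}\neq0$ for every root $\alpha$ of $I$. If $\mathbf S$ is closed, of genus $g$ and with set of punctures $\mathbf P$, we assume
$$h_I\,(2g-2+|\mathbf P|)>|\mathbf P|,\tag{1.1}$$
where $h_I$ is the Coxeter number.

**Theorem 1.1** (Theorems 6.1 and 7.1). *Suppose that all $\lambda_p$ are regular.*

1. *$(Q,F,W_f)$ is Jacobi-finite and non-degenerate.*
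2. *$\Phi\colon\mathcal H\to\operatorname{CoSing}(\mathscr G)$ is an equivalence of exact $\infty$-categories.*
3. *Suppose that no edge of $\mathcal T$ has both ends at punctures. Then both categories are equivalent to the compact global sections of a perverse schober with generic stalk $\operatorname{Ind}\mathcal C_I$ whose singularities are the punctures.*

Among triangulable surfaces, only the once-punctured monogon has no triangulation without self-folded triangles. Condition (1.1) excludes only the spheres with three or four punctures in type $A_1$ and the sphere with three punctures in type $A_2$. It cannot simply be dropped: the four-punctured sphere in type $A_1$ requires a further condition on the parameters [GLS16]. A triangulation as in part 3 exists for every triangulable surface with boundary that is not a punctured monogon.

Sections 1.1–1.3 describe the three ingredients of the proof and their relation to earlier work.

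### 1.1 Higgs categories and cosingularity categories

Let $\Pi$ be the derived preprojective algebra of $F$, and $\varepsilon$ the sum of the frozen idempotents.

**Theorem 1.2** (Theorem 3.1). *For any Jacobi-finite ice quiver with potential, $\Phi$ is an equivalence if and only if $\mathscr G\varepsilon\in\operatorname{Add}(\Pi)$, if and only if the $\infty$-category $\mathcal H$ is stable.*

The projectivity condition is preserved by gluing and by deformation. Its verification needs no classification of objects and no gluing of cluster tilting objects. Our proof uses local cohomology in the manner of Orlov [Orl09], whose ideas also enter [KL25]. Related duality conditions characterize cluster tilting subcategories of triangulated categories in [Tom26].

### 1.2 Non-degenerate potentials

For $I=A_1$ and linear $f$, the potential $W_f$ is Labardini-Fragoso's, and part 1 of Theorem 1.1 goes back to [Lab09, Lab16, Lad12, GLS16]. In type $A_n$, potentials on the Fock–Goncharov quivers were studied by Goncharov [Gon17]. Potentials containing all the cycles $c_{p,i}$ appear in work of Abrikosov [Abr18] and Smith [Smi21].

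Without punctures, we show that $W_0$ is rigid. With punctures the potentials have moduli in general, so the rigidity criterion of Derksen–Weyman–Zelevinsky [DWZ08] does not apply. Theorem 4.1 replaces it: it suffices that the deformation space is spanned by cycles which stay nilpotent under deformation. A different criterion, based on gradings, is given in [dTVdB13].

### 1.3 The singularities at the punctures

The spherical functor at $p$ is induced by a morphism $\mathscr K_{f_p}\to\Pi$. Here $\Pi$ is of type $I$, and $\mathscr K_{f_p}$ is the Ginzburg algebra of the quiver with potential that Cachazo–Katz–Vafa [CKV01] attach to a one-parameter deformation of the Du Val singularity of type $I$. For $I=A_1$, the vanishing cycles form the $2$-periodic derived category, as anticipated in [Chr25a].

### 1.4 Notations and conventions

The field $k$ is algebraically closed of characteristic $0$. We grade homologically and compose paths like functions. Modules are right modules unless stated otherwise, and tensor products are derived. A module is *finite* if its total homology is finite dimensional. We write $\operatorname{Add}(X)$ for the summands of finite sums of copies of $X$, and $\mathfrak m$ for the ideal generated by the arrows.

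## 2 Preliminaries

### 2.1 Relative Ginzburg algebras

Let $Q$ be a finite quiver, $F$ a subquiver, and $W$ a possibly infinite combination of cycles of length at least $2$. The relative Ginzburg algebra $\mathscr G$ is the completed path algebra on the following generators:

- the arrows $b$ of $Q$, in degree $0$;
- reversed arrows $b^\vee$ for $b\notin F$, in degree $1$;
- loops $\ell_v$ for $v\notin F$, in degree $2$.

The differential is given by
$$db^\vee=\partial_bW,\qquad d\ell_v=e_v\sum_b[b,b^\vee]e_v.$$

The derived preprojective algebra $\Pi$ of $F$ has generators $a,a^*$ in degree $0$ for the arrows $a$ of $F$. It has loops $t_i$ in degree $1$, with $dt_i=\mu_i:=e_i\sum_a[a,a^*]e_i$. The Ginzburg morphism $\Pi\to\mathscr G$ is
$$a\mapsto a,\qquad a^*\mapsto-\partial_aW,\qquad t_i\mapsto e_i\sum_{b\notin F}[b,b^\vee]e_i.$$

Let $S_v$ and $S_v'$ be the right and left simple modules at $v$. We have
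$$e_v\mathfrak m=\bigoplus_{\xi}\xi\,\mathscr G,\tag{2.1}$$
where $\xi$ runs over the generators ending at $v$. The cone of $e_v\mathfrak m\to e_v\mathscr G$ is therefore a finite semi-free resolution of $S_v$, the *standard resolution*. If $\mathscr G$ is Jacobi-finite, meaning $\dim H_0(\mathscr G)<\infty$, it follows that finite modules are perfect and that all $H_n(\mathscr G)$ are finite dimensional.

**Lemma 2.1.** *Let $A\to A'$ be a morphism of connective dg algebras augmented over $k^{Q_0}$. Suppose that the augmentation ideal of $H_0(A)$ is nilpotent and that $k^{Q_0}\otimes_AA'\to k^{Q_0}$ is a quasi-isomorphism. Then $A\to A'$ is a quasi-isomorphism.*

*Proof.* The cone $C$ satisfies $k^{Q_0}\otimes_AC\simeq0$. Its lowest homology $N$ would satisfy $\mathfrak mN=N$, which forces $N=0$. ∎

By the standard resolutions, the second hypothesis holds in two cases that we will use:

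- the inclusion of an uncompleted or partially completed Ginzburg algebra satisfying (2.1) into $\mathscr G$;
- the map from the derived quotient of $\mathscr G$ by some vertices to the Ginzburg algebra obtained by deleting them.

Write $X^\dagger=\operatorname{RHom}(X,\mathscr G)$, for right as well as left modules.

**Lemma 2.2.** *If $v$ is not frozen, then $S_v^\dagger\simeq S_v'[-3]$. If $i$ is frozen, then $S_i^\dagger[2]\simeq\operatorname{fib}(\mathscr G\varepsilon\otimes_\Pi S_i'\to S_i')$.*

*Proof.* This is the relative $3$-Calabi–Yau property [Yeu16, Wu21] evaluated on simples, and it can be read off from the standard resolutions. For frozen $i$, cancel the generators common to the two terms of the fiber. Both sides then have one generator in degree $2$, one in degree $1$ for each arrow $a$ ending at $i$, and one in degree $0$ for each non-frozen arrow $b$ starting at $i$. Up to signs, both differentials have as entries $a$, $b^\vee$ and the second cyclic derivatives $\partial_{ba}W$. The same comparison applies to non-frozen $v$. ∎

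### 2.2 Localizations and the Higgs category

Let $\mathscr G$ be Jacobi-finite and $\Sigma$ a set of simple modules. Each module $Y$ sits in a fiber sequence $\Gamma_\Sigma Y\to Y\to L_\Sigma Y$. Here $\operatorname{RHom}(S,L_\Sigma Y)\simeq0$ for $S\in\Sigma$, and $\Gamma_\Sigma Y$ is the filtered colimit of the finite modules $N\to Y$ with composition factors in $\Sigma$. For perfect $X,Y$, the morphism complex in the Verdier quotient by these finite modules is $\operatorname{RHom}(X,L_\Sigma Y)$ [Nee92].

If $\Sigma$ contains all simples, we omit it and call $Y$ *local* if $\Gamma Y\simeq0$. The local modules form the category $\operatorname{Ind}\operatorname{CoSing}(\mathscr G)$. We say that $Y$ has *depth $\geq2$* if $\operatorname{Ext}^n(S,Y)=0$ for all simple $S$ and all $n\leq1$.

**Lemma 2.3.** *We have $\operatorname{Ext}^{\leq1}(S,Y)=0$ for all $S\in\Sigma$ if and only if $\Gamma_\Sigma Y$ is concentrated in degrees $\leq-2$. In this case $\operatorname{Map}(X,Y)\simeq\operatorname{Map}(X,L_\Sigma Y)$ for all connective $X$.*

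*Proof.* If these Ext groups vanish, each map $N\to Y$ in the colimit factors through $\tau_{\leq-2}N$. The converse follows from $\operatorname{RHom}(S,Y)\simeq\operatorname{RHom}(S,\Gamma_\Sigma Y)$. For the last claim, note that $\operatorname{RHom}(X,\Gamma_\Sigma Y)$ lies in degrees $\leq-2$. ∎

The fundamental domain $\mathcal F^{\rm rel}$ consists of the cofibers $Y$ of morphisms in $\operatorname{Add}(\mathscr G)$ with $\operatorname{Ext}^1(Y,\varepsilon\mathscr G)=0$. Let $\mathcal C^{\rm rel}$ be the quotient of $\mathcal D^{\rm perf}(\mathscr G)$ by the non-frozen simples. The Higgs category $\mathcal H$ is the essential image of $\mathcal F^{\rm rel}$ in $\mathcal C^{\rm rel}$. Its exact sequences are the fiber sequences of $\mathcal C^{\rm rel}$ with terms in $\mathcal H$ [Wu21].

For $Y\in\mathcal F^{\rm rel}$ and non-frozen $v$, the complex $\operatorname{RHom}(S_v,Y)\simeq Y\otimes S_v'[-3]$ lies in degrees $\leq -2$. By Lemma 2.3, $\mathcal F^{\rm rel}\to\mathcal H$ is thus an equivalence of $\infty$-categories.

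### 2.3 Preprojective algebras of Dynkin type

Let $\Pi$ be of Dynkin type $I$. Then $\Lambda=H_0(\Pi)$ is finite dimensional, completion does not change $\Pi$ up to quasi-isomorphism, and $\mathcal C_I=\operatorname{CoSing}(\Pi)$. We use two known facts.

**(Λ1)** $\Lambda=k^I\oplus[\Lambda,\Lambda]$ [MOV06, EE07].

**(Λ2)** The deformed preprojective algebra, with relations $\mu_i=\lambda_ie_i$, vanishes for regular $\lambda$ [CBH98, §7].

With the $\lambda_i$ as central variables, the deformed algebra is a finite $k[\lambda]$-module by the graded Nakayama lemma. By (Λ2), it is annihilated by a power of $\delta(\lambda)=\prod_{\alpha>0}\sum_i\alpha_i\lambda_i$.

## 3 Higgs categories that are cosingularity categories

In this section $(Q,F,W)$ is an arbitrary Jacobi-finite ice quiver with potential, and $\Pi$ is completed.

**Theorem 3.1.** *The following are equivalent.*

1. *$\Phi$ is an equivalence of $\infty$-categories.*
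2. *The $\infty$-category $\mathcal H$ is stable.*
3. *$\Phi$ is fully faithful.*
4. *The right module $\mathscr G$ has depth $\geq2$.*
5. *The right $\Pi$-module $\mathscr G\varepsilon$ lies in $\operatorname{Add}(\Pi)$.*
6. *The left $\Pi$-module $\varepsilon\mathscr G$ lies in $\operatorname{Add}(\Pi)$.*

*In this case $F$ is a disjoint union of Dynkin quivers. Moreover, $\Phi$ identifies the exact sequences of $\mathcal H$ with the fiber sequences whose restriction to $\operatorname{CoSing}(\Pi)$ splits.*

We will use the following test. A connective $\Pi$-module $M$ with finite dimensional homology groups lies in $\operatorname{Add}(\Pi)$ if and only if all $M\otimes_\Pi S_i'$ lie in degree $0$. Indeed, one then finds $P\to M$ with $P\in\operatorname{Add}(\Pi)$ whose cone is annihilated by $-\otimes_\Pi k^{F_0}$. The lowest homology of the cone is pseudo-compact, so it vanishes by Nakayama's lemma.

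**Lemma 3.2.** *Conditions 4, 5 and 6 are equivalent. If they hold, then $F$ is a union of Dynkin quivers and $\dagger$ restricts to a duality between finite right and left modules. Modulo the classes of non-frozen simples, this duality permutes the classes of the frozen simples.*

*Proof.* By Lemma 2.2, condition 4 says that $\mathscr G\varepsilon\otimes_\Pi S_i'$ lies in degree $0$ for all frozen $i$. So 4 and 5 are equivalent. Likewise, 6 is equivalent to the left version of 4. By symmetry, it suffices to deduce everything from 4 and 5.

Each $e_i\Pi$ is a summand of $\mathscr G\varepsilon$. Hence $H_0(\Pi)$ is finite dimensional and $F$ is a union of Dynkin quivers. Further, $K_i=S_i^\dagger[2]$ is a finite module in degree $0$. Thus $\dagger$ embeds the finite right modules fully faithfully into the finite left modules, and preserves the symmetrized Euler forms.

Counting generators in (2.1) shows that both forms are pulled back from the Cartan form along $\mathbb Z^{Q_0}\to\mathbb Z^{F_0}$. Since $\dagger$ preserves the span of the non-frozen simples, it induces an isometry $C$ of the root lattice $\mathbb Z^{F_0}$. The columns of $C$ are the dimension vectors of the $\varepsilon K_i$, so its entries are non-negative. The form is definite, so $C$ has finite order and $C^{-1}$ also has non-negative entries. Therefore $C$ is a permutation matrix.

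Each frozen simple left module $S'$ is thus the unique frozen composition factor of some $K_i$. Choose $K'\subset K''\subset K_i$ with $K''/K'\simeq S'$. The modules $K'$ and $K_i/K''$ have only non-frozen factors. They lie in the image of $\dagger$, and hence so does $S'$. Their groups $\operatorname{Ext}^n(-,\mathscr G)$ vanish for $n\neq3$, and those of $K_i$ vanish for $n\neq2$. The two long exact sequences give $\operatorname{Ext}^{\leq1}(S',\mathscr G)=0$, which proves 6. ∎

**Lemma 3.3.** *Assume condition 4. A perfect module $Y$ lies in $\mathcal F^{\rm rel}$ if and only if it is connective of depth $\geq2$. In this case $Y\varepsilon\in\operatorname{Add}(\Pi)$.*

*Proof.* On either side, the dual of a frozen simple is a finite module in degree $-2$. The dual of any other simple lies in degree $-3$.

Let $Y$ be connective of depth $\geq2$. Then $Y\otimes S_v'\simeq\operatorname{RHom}(S_v'^\dagger,Y)$ lies in degrees $0$ and $1$, and in degree $0$ if $v$ is frozen. The minimal resolution of $Y$ therefore has two terms.

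Now let $Y$ be any two-term module, and put $N=\operatorname{Ext}^1(Y,\mathscr G)=H_0(Y^\dagger[1])$. Then $Y\in\mathcal F^{\rm rel}$ if and only if $\varepsilon N=0$. Since $Y^\dagger[1]$ is connective, every simple $S$ satisfies $\operatorname{Ext}^{\leq0}(S,Y)=0$ and
$$\operatorname{Ext}^1(S,Y)\simeq\operatorname{Hom}(Y^\dagger[1],S^\dagger[2])\simeq\operatorname{Hom}(N,S^\dagger[2])\simeq\operatorname{Hom}(S,N^\dagger[2]).$$
So $Y$ has depth $\geq2$ if and only if $N^\dagger$ is concentrated in degree $-3$. This holds if $\varepsilon N=0$. Conversely, if it holds, the class of $N^\dagger$ has non-positive coordinates. Its frozen coordinates are a permutation of those of $N$, whence $\varepsilon N=0$.

For $Y\in\mathcal F^{\rm rel}$ and frozen $i$, both $Y\otimes S_i'$ and $Y\otimes K_i\simeq\operatorname{RHom}(S_i,Y)[2]$ lie in degree $0$. By Lemma 2.2, so does $Y\varepsilon\otimes_\Pi S_i'$. ∎

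*Proof of Theorem 3.1.* Clearly 1 implies 2.

*2 implies 3.* The loop object of $Y$ in $\mathcal F^{\rm rel}$ is connective. Its map to $Y[-1]$ induces an equivalence on $\operatorname{Map}(\mathscr G,-)$. Hence $\Omega Y\simeq(\tau_{\geq1}Y)[-1]$. Since $\Omega^n$ is fully faithful, $\operatorname{Map}(X,Y)\simeq\operatorname{Map}(\tau_{\geq n}X,Y)$ for all $n\geq0$. The maps $\tau_{\geq n}X\to X$ are cofinal among the maps to $X$ with finite cone. So the colimit over $n$ is the mapping space in $\operatorname{CoSing}(\mathscr G)$.

*3 implies 4.* The map $\mathscr G\to L\mathscr G$ is an isomorphism on $H_n$ for $n\geq0$. Thus $\Gamma\mathscr G$ lies in degrees $\leq-2$, and Lemma 2.3 applies.

*4 implies 1.* By Lemmas 3.3 and 2.3, $\Phi$ is fully faithful. Let $X$ be perfect. The complexes $\operatorname{RHom}(S,\Gamma X)\simeq X\otimes S^\dagger$ are finite, so $\Gamma X$ is bounded above by Lemma 2.3. Its top homology has finite dimensional socle, and is therefore finite dimensional because $H_0(\mathscr G)$ is. Removing it and repeating, we see that all $H_n(\Gamma X)$ are finite dimensional.

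It follows that $Y=\tau_{\geq0}LX$ is perfect and becomes equivalent to $X$ in $\operatorname{CoSing}(\mathscr G)$. It has depth $\geq2$, since $\operatorname{RHom}(S,Y)\simeq\operatorname{RHom}(S,\tau_{\leq-1}LX)[-1]$. Thus $Y\in\mathcal F^{\rm rel}$, and $\Phi$ is essentially surjective.

*The exact structures.* An exact sequence in $\mathcal H$ restricts to a fiber sequence with terms in $\operatorname{Add}(\Pi)$, which splits. Conversely, lift a fiber sequence with split restriction, together with its null-homotopy, to a sequence $X\to Y\to Z$ in $\mathcal F^{\rm rel}$. As $\Pi$ has depth $\geq2$, the functor $\operatorname{Add}(\Pi)\to\operatorname{CoSing}(\Pi)$ is fully faithful. So $X\varepsilon\to Y\varepsilon\to Z\varepsilon$ is split exact. The cone of $\operatorname{cof}(X\to Y)\to Z$ is therefore finite with no frozen composition factors, and vanishes in $\mathcal C^{\rm rel}$. ∎

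## 4 A criterion for non-degeneracy

In this section $Q$ has no loops and no frozen part. We call $(Q,W)$ *non-degenerate* if its reduced part and all iterated mutations [DWZ08] have no $2$-cycles. For an ice quiver with potential, we require this of the underlying $(Q,W)$, so mutations at frozen vertices are included.

Let $\mathcal O=k[[s]]$. For a potential $U$ over $\mathcal O$, let $J(U)$ be the quotient of $\mathcal O\langle\!\langle Q\rangle\!\rangle$ by the $(s,\mathfrak m)$-adically closed ideal generated by the $\partial_bU$. We write $J(W)$ for the usual Jacobian algebra over $k$. A *lift* of $W$ is a potential $U\equiv W \bmod s$.

**Theorem 4.1.** *Let $(Q,W)$ be Jacobi-finite, and let $z_1,\dots,z_r$ be cycles such that*

- *in $J(W)$, every cycle is a linear combination of commutators and the $z_j$;*
- *the $z_j$ are nilpotent in $J(U)$ for every $U=W+\sum_j\zeta_jz_j$ with $\zeta_j\in s\mathcal O$.*

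*Then $(Q,W)$ is non-degenerate.*

**Lemma 4.2.** *Let $A$ be a finite dimensional algebra over a field of characteristic $0$. An ideal contained in the span of the commutators and the nilpotent elements is nilpotent.*

*Proof.* All positive powers of an element of the ideal have trace zero on $A$. ∎

**Lemma 4.3.** *Let $Z$ be a vector space of potentials such that every potential is cyclically equivalent to an element of $Z$ modulo the Jacobian ideal of $W$. Then every lift of $W$ is right equivalent over $\mathcal O$ to some $W+\sum_{n\geq1}s^nu_n$ with $u_n\in Z$.*

*Proof.* Up to cyclic equivalence, the coefficient of $s^n$ in a lift equals $u_n+\sum_by_b\,\partial_bW$, with $u_n\in Z$ and $y_b$ parallel to $b$. We have $y_b\in\mathfrak m$ because $Q$ has no loops. The substitution $b\mapsto b-s^ny_b$ removes the sum and leaves lower powers of $s$ unchanged. The composite of these substitutions converges $s$-adically. ∎

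*Proof of Theorem 4.1.* Call a potential *stably nilpotent* if $\mathfrak m$ is nilpotent in $J(U)$ for each of its lifts $U$. The theorem follows from the next four steps.

*Step 1: $W$ is stably nilpotent.* By Lemma 4.3, we may take $U=W+\sum\zeta_jz_j$. By Nakayama's lemma, $J(U)$ is a finite $\mathcal O$-module, and the $z_j$ generate $\mathfrak m/[J(U),J(U)]$. By Lemma 4.2 for $J(U)[s^{-1}]$, a power of $\mathfrak m$ is annihilated by a power of $s$. Another power of $\mathfrak m$ lies in $sJ(U)$. Hence $\mathfrak m$ is nilpotent.

*Step 2: stable nilpotence passes to the reduced part.* It is invariant under right equivalence. Adding the trivial part to a lift of the reduced part does not change the Jacobian algebra.

*Step 3: a reduced, stably nilpotent $(Q,W)$ has no $2$-cycles.* Suppose there are arrows $a_1\colon v\to v'$ and $b_1\colon v'\to v$. Consider the representation with $\mathcal O$ at $v$ and $v'$ and zero elsewhere, on which $a_1,b_1$ act by $s$ and all other arrows by $0$.

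For arrows $a\colon v\to v'$ and $b\colon v'\to v$, let $w_a,w_b$ be the values of $\partial_aW,\partial_bW$ on it. They lie in $s^3\mathcal O$, since $W$ is reduced. Moreover $w_{a_1}=w_{b_1}$, because only the cycles $(a_1b_1)^n$ contribute to these. The representation therefore satisfies the relations of the lift
$$U=W-s^{-1}\Big(w_{a_1}a_1b_1+\sum_{a\neq a_1}w_a\,ab_1+\sum_{b\neq b_1}w_b\,a_1b\Big).$$
But $a_1b_1$ acts by $s^2$, which is not nilpotent.

*Step 4: if $Q$ has no $2$-cycles, premutation at a vertex $v$ preserves stable nilpotence.* We adapt [DWZ08, §6]. Write $\widetilde U=[U]+\sum[ba]a^*b^*$, where $a$ ends and $b$ starts at $v$, and put $e=1-e_v$. In $J(\widetilde U)$ we have $a^*b^*=-\partial_{[ba]}[U]\in\mathfrak m$. So $u\mapsto[u]$ maps $e\mathfrak me$ onto $e\mathfrak me\subset J(\widetilde U)$. The same holds over $k$. By Lemma 4.3, every lift of $\widetilde W$ is then right equivalent to $\widetilde U$ for some lift $U$ of $W$.

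The map $u\mapsto[u]$ factors through $eJ(U)e$. Indeed, $[\partial_yU]=\partial_y\widetilde U$ for arrows $y$ away from $v$. For $a,a'$ ending at $v$,
$$[\partial_aU\cdot a']=\sum_b\partial_{[ba]}[U]\,[ba']=-a^*\sum_bb^*[ba']=-a^*\,\partial_{a'^*}\widetilde U=0,$$
and the arrows starting at $v$ are treated dually. Thus $e\mathfrak me$ is nilpotent in $J(\widetilde U)$. There is no loop at $v$, so $\mathfrak m$ is nilpotent too. ∎

## 5 Gluing triangles

From now on $\Pi$ is of type $I$, for some orientation. The algebras in this section are not completed. We write $i\mapsto i^*$ for the involution of $I$ induced by $-w_0$.

### 5.1 Polygons

**Definition 5.1.** Let $m\geq2$. An *$m$-gon* is a connective dg category $G$ with finitely many objects, together with dg functors $\Pi\to G$ indexed by $h\in\mathbb Z/m$, called its *sides*. The sides are injective on objects and have disjoint images, with idempotents $\varepsilon_h$. We require the following.

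- **(P1)** $\Pi\simeq\varepsilon_hG\varepsilon_h$, and $\varepsilon_{h'}G\varepsilon_h\simeq0$ for $h'\neq h,h+1$.
- **(P2)** There is a *corner* $x_h=\sum_ix_{h,i}\in\varepsilon_{h+1}G\varepsilon_h$ of degree $0$, where $x_{h,i}$ goes from the vertex $i$ to the vertex $i^*$. Both $u\mapsto x_hu$ and $u\mapsto ux_h$ are quasi-isomorphisms $\Pi\to\varepsilon_{h+1}G\varepsilon_h$.
- **(P3)** $G\varepsilon_h\in\operatorname{Add}(\Pi)$, and composition induces $\varepsilon_{h+1}G\simeq\operatorname{RHom}_\Pi(G\varepsilon_h,\varepsilon_{h+1}G\varepsilon_h)$.

In particular, $\varepsilon_hG\in\operatorname{Add}(\Pi)$ as a left module.

Let $G$ be a disjoint union of polygons. Suppose that some sides are matched in pairs $h,\bar h$, with isomorphisms between their copies of $\Pi$. Let $G^{\rm gl}$ be the homotopy colimit that identifies matched sides. A *trajectory* is a sequence $h_1,\dots,h_n$ of matched sides with $n\geq1$ and $h_{j+1}=\bar h_j+1$. Geometrically, it turns around a vertex of the glued surface.

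The next lemma is the usual normal form for amalgamated products. It is an algebraic version of the splitting of induction functors in [Chr25a].

**Lemma 5.2.** *For objects $v,w$ of $G$, multiplication is a quasi-isomorphism*
$$e_wGe_v\oplus\bigoplus_{\text{trajectories}}e_wG\varepsilon_{\bar h_n}\otimes_\Pi\varepsilon_{h_n}G\varepsilon_{\bar h_{n-1}}\otimes_\Pi\cdots\otimes_\Pi\varepsilon_{h_1}Ge_v\longrightarrow e_wG^{\rm gl}e_v.\tag{5.1}$$

*Proof.* We may assume that $G$ is obtained from its sides by adjoining objects and free generators. Then $G^{\rm gl}$ is the strict colimit, and its paths are words in the new generators separated by paths in $\Pi$.

Say that a path has a *crossing* wherever two consecutive new generators are attached to the two different sides of a matched pair. For this purpose, treat $v$ and $w$ as letters attached to their own sides. The differential does not increase the number of crossings.

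The $n$-th graded piece of the resulting filtration is a sum of tensor products as in (5.1), over all sequences of $n$ matched sides. In it, a middle factor $\varepsilon_hG\varepsilon_h$ is replaced by $\varepsilon_hG\varepsilon_h/\Pi$. All factors are semi-free over $\Pi$ on the relevant sides. By (P1), only the trajectories contribute to the homology. ∎

### 5.2 The triangle

We recall the ice quiver with potential of [Fei21, KL25]. Orient $I$ and put $B=kI$. Let $A$ be the basic Auslander algebra of the category of morphisms $X=(X_1\to X_0)$ between finitely generated projective $B$-modules. The functors
$$\iota_1P=(0\to P),\qquad\iota_2P=(P=P),\qquad\iota_3P=(P\to0)$$
identify $B$ with three subalgebras $\varepsilon_hA\varepsilon_h$. Among the $\varepsilon_{h'}A\varepsilon_h$ with $h\neq h'$, only $\varepsilon_2A\varepsilon_1\simeq B$ and $\varepsilon_3A\varepsilon_2\simeq B$ are non-zero.

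For $h=1,2$ we have $\operatorname{Hom}(\iota_hP,X)=\operatorname{Hom}(P,X_{h-1})$ and $\operatorname{Hom}(X,\iota_{h+1}P)=\operatorname{Hom}(X_{h-1},P)$. So $A\varepsilon_h$ is projective over $B$, and
$$\varepsilon_{h+1}A\simeq\operatorname{Hom}_B(A\varepsilon_h,\varepsilon_{h+1}A\varepsilon_h)\qquad(h=1,2).\tag{5.2}$$

The Auslander–Reiten quiver of this category is as follows [Bau04, Fei21].

- It contains the full subquiver of $\mathbb ZI$ on the vertices $(n,i)$ with $0\leq n\leq n_i$, which we call the *strip*. The object $(n,i)$ has cone $\tau_B^{-n}P_i$.
- We have $(0,i)=\iota_1P_i$, $(n_i,i)=\iota_3P_{i^*}$ and $n_i+n_{i^*}=h_I$.
- The remaining vertices $\iota_2P_i$ are additional middle terms of meshes.

Knitting from left to right, we choose irreducible morphisms so that each mesh is an almost split sequence. We choose the signs so that the mesh relation $\mu_X$ ending at $X=(n,i)$ lifts $\mu_i$, modulo paths through side $2$. The sink maps at the $\iota_1P_i$ and $\iota_2P_i$ are monomorphisms.

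For each arrow $a$ of $I$, add an arrow $a_2$ on side $2$, and a relation $a_2-p_a$, where $p_a$ is a path representing $\iota_2(a)$ up to a scalar. For every relation, add a reverse arrow $\rho$. This defines the quiver of the triangle. Its potential is
$$W_\Delta=\sum_X\rho_X\mu_X+\sum_a\rho_a(a_2-p_a).$$
The three copies of $I$ are frozen, and we call their arrows *side arrows*. We label $\iota_1P_i$, $\iota_2P_i$, $\iota_3P_i$ by $i$, $i^*$, $i$. Let $G$ be the relative Ginzburg algebra.

The following proposition is close to results of [Fei21, KL25, Chr25b]. We prove it in the form we need.

**Proposition 5.3.**

1. *$G$ is a $3$-gon. The $x_{h,i}$ can be chosen to be paths that meet the sides only in their endpoints.*
2. *$G/(\varepsilon_1+\varepsilon_2)$ has finite dimensional total homology, and $H_0(G)$ is finite dimensional with $\mathfrak m$ nilpotent.*
3. *Modulo commutators, every cycle in $H_0(G)$ lies in $\bigoplus_h\varepsilon_hH_0(G)\varepsilon_h$.*

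*Proof. Step 1: the first two corners.* The arrows other than the $\rho$, together with the $\rho^\vee$, generate a dg subalgebra of $G$. It is quasi-isomorphic to $A$ by Lemma 2.1, because almost split sequences and sink maps resolve the simple $A$-modules. We denote it by $A$ as well.

The remaining generators span an $A$-bimodule $\Theta$, and $G=T_A(\Theta)$. Similarly, $\Pi=T_B(\Theta_B)$. Put
$$M_h=A\varepsilon_h\otimes_B\varepsilon_hA,\qquad\Omega=\operatorname{fib}\Big(\bigoplus_hM_h\to A\Big),\qquad M^!=\operatorname{RHom}_{A^e}(M,A\otimes_k A).$$
Dualizing the standard bimodule resolutions identifies $\Theta$ with $\Omega^![1]$. It identifies the map $A\varepsilon_h\otimes_B\Theta_B\otimes_B\varepsilon_hA\to\Theta$ with the shifted dual of $\Omega\to M_h$. This is the description of $G$ as a relative Calabi–Yau completion [Kel11, Yeu16, Wu21].

Let $h\in\{1,2\}$. By (5.2), naturally in $M$,
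$$\varepsilon_{h+1}M^!\simeq\operatorname{RHom}_{A\otimes B^{\rm op}}(M\varepsilon_h,\,A\otimes_k\varepsilon_{h+1}A\varepsilon_h).$$
The map $\Omega\varepsilon_h\to M_{h+1}\varepsilon_h$ is a quasi-isomorphism, since $M_h\varepsilon_h\simeq A\varepsilon_h$ and the third summand vanishes. Hence $\Theta_B\otimes_B\varepsilon_{h+1}A\simeq\varepsilon_{h+1}\Theta$. Iterating, and arguing in the same way on the other side, we find that multiplication gives
$$\Pi\otimes_B\varepsilon_{h+1}A\simeq\varepsilon_{h+1}G,\qquad A\varepsilon_h\otimes_B\Pi\simeq G\varepsilon_h\qquad(h=1,2).$$

This proves (P1), and also (P2) and (P3) for $h=1,2$. As corners we take non-zero paths $\iota_hP_i\to\iota_{h+1}P_i$ in the Auslander–Reiten quiver. They pass through no other side vertex, because $I$ is acyclic.

*Step 2: the third corner.* Let $G'=G/(\varepsilon_2)$. The kernel of $G\to G'$ is $G\varepsilon_2\otimes_{\varepsilon_2G\varepsilon_2}\varepsilon_2G$. So (P1) gives $G\varepsilon_3\simeq G'\varepsilon_3$ and $\varepsilon_1G\simeq\varepsilon_1G'$.

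Define a dg functor $\pi\colon G'\to\Pi$ by $(n,i)\mapsto i$. It sends the arrows of the strip to the corresponding $a$ or $a^*$. It sends $\rho\mapsto1$ and $\rho^\vee\mapsto t$, and all other generators to $0$. Its restrictions to sides $1$ and $3$ are isomorphisms.

Let $N$ be the left $G'$-module with $e_XN=e_{\pi(X)}\Pi$. We compute $S_X\otimes_{G'}N$ with the standard resolution. If $X$ is not on side $3$, its generators cancel in pairs:

- the arrow $\rho$ ending at $X$ cancels $e_X$;
- the $b^\vee$, for non-frozen arrows $b$ of the strip starting at $X$, cancel the arrows of the strip ending at $X$;
- $\ell_X$ cancels $\rho_X^\vee$, if $X$ is not frozen.

If $X$ is on side $3$, we obtain the standard resolution of $S_{\pi(X)}$ over $\Pi$.

So $\pi\colon G'\varepsilon_3\to N$ becomes a quasi-isomorphism after applying any $S_X\otimes_{G'}-$. It is homogeneous for the grading in which the arrows of the strip have weight $1$ and the $\rho$ have weight $0$. The $\rho$ form no cycle, so the graded Nakayama lemma shows that it is a quasi-isomorphism. Dually, $\varepsilon_1G'e_X\simeq\Pi e_{\pi(X)}$. This proves (P2) and (P3) for $h=3$, with the paths $\rho^{n_i}$ as corner.

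*Step 3: finiteness.* Write $G/(\varepsilon_1+\varepsilon_2)=T_{A''}(\Theta'')$, where $A''$ and $\Theta''$ are finite dimensional. The complex $S_{(n,i)}\otimes_{A''}\Theta''$ is the standard resolution of $S_{(n+1,i)}$ if $n<n_i$, and is zero if $n=n_i$. So a tensor power of $\Theta''$ is acyclic.

Together with (P3), this shows that $H_0(G)$ is finite dimensional. It is graded by the number of arrows $\rho$, and every cycle contains one. Hence $\mathfrak m$ is nilpotent.

*Step 4: cycles.* A cycle avoiding the sides has the form $\rho y$ after rotation. Modulo paths through side $2$, the relations give $\rho y=y'\rho$, where $y'$ is the translate of $y$ under $(n,i)\mapsto(n-1,i)$. So the cycle is congruent to its translate. After finitely many steps, it meets side $1$. ∎

### 5.3 Amalgamation along a triangulation

Place a copy of the triangle in each triangle of $\mathcal T$, with sides numbered clockwise. The orientation of $I$ may depend on the triangle. Along each internal edge, identify the vertex $i$ on one side with the vertex $i^*$ on the other.

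Each edge of the Dynkin diagram now carries two side arrows $a,a'$. If they are parallel, we identify them. Otherwise we keep both and add $aa'$ to the sum of the potentials $W_\Delta$. This defines $(Q,F,W_0)$, where $F$ consists of the sides on $\partial\mathbf S$. The quiver $Q$ has no loops. Other choices of signs give right equivalent potentials, since the side arrows of a triangle can be rescaled freely without changing $W_\Delta$.

Let $(\mathscr G_0,d_0)$ be the uncompleted relative Ginzburg algebra. The next lemma is a form of the amalgamation theorem of [Chr25b].

**Lemma 5.4.** *$\mathscr G_0$ is quasi-isomorphic to the gluing $G^{\rm gl}$ of the triangles. The same holds for any decomposition of $\mathbf S$ into unions of triangles.*

*Proof.* Consider a piece with potential $W$. On each side to be glued, adjoin generators $a^*,t_i,a^\vee,\ell_i$ with
$$dt_i=\mu_i,\qquad da^\vee=\partial_aW+a^*,\qquad d\ell_i=e_i\sum_b[b,b^\vee]e_i-t_i.$$
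This factors the Ginzburg morphism as a free extension followed by a quasi-isomorphism.

Identify matched sides by $t'=-t$, by $(a',a'^*)=(a,-a^*)$ for parallel arrows, and by $(a',a'^*)=(a^*,a)$ for antiparallel ones. On one side of each matched pair, divide out the contractible pairs $(\ell_i,d\ell_i)$, and $(a^\vee,da^\vee)$ for parallel arrows. The result is $\mathscr G_0$. ∎

We obtain a morphism $\Pi\to\varepsilon_r\mathscr G_0\varepsilon_r$ for every edge $r$ of $\mathcal T$.

For a puncture $p$, let $c_p=\sum_ic_{p,i}$ be the product of the corners once around $p$. Each corner and each edge applies $i\mapsto i^*$, so the $c_{p,i}$ are cycles. We also write $c_p$ for its rotations based at the other edges at $p$.

A $\mathbb Q$-grading of $Q$ is *admissible* if $W_0$ is homogeneous, say of weight $\omega$, and all side arrows have weight $\omega/2$. It extends to $\mathscr G_0$ so that $d_0$ preserves weights.

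**Lemma 5.5.** *The corners are homogeneous for every admissible grading. There is an admissible grading with prescribed $\omega$ and prescribed weights $\gamma_p$ of the $c_p$, provided that $\partial\mathbf S\neq\emptyset$ or $\sum_p\gamma_p=\omega h_I(2g-2+|\mathbf P|)$.*

*Proof.* In a triangle, give the arrows $\rho$ weight $\omega$ and all others weight $0$. The sides are disjoint trees. Adding the coboundary of a suitable function on the vertices therefore makes the grading admissible.

By (P2), we have $x_hu=\varphi(u)x_h$ in $H_0$, for an isomorphism $\varphi$ of preprojective algebras. Homogeneity for $\omega\neq0$ forces $\varphi$ to map each arrow of the doubled quiver to a multiple of an arrow. So the weight of $x_{h,i}$ is independent of $i$.

Each component of $(x_3x_2x_1)^2$ is a cycle containing $h_I$ arrows $\rho$. Hence the three corner weights sum to $\omega h_I/2$. Changing the vertex function by a constant on one side moves weight between the two ends of that side. The claim follows, because $\mathbf S$ is connected and, if closed, has $2(2g-2+|\mathbf P|)$ triangles. ∎

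In $H_0(\mathscr G_0)$ we now have $c_pu=\varphi_p(u)c_p$ for $u\in\Lambda$, where $\varphi_p$ rescales the arrows. Since $I$ is a tree, we can *normalize* the $c_{p,i}$ by scalars so that $\varphi_p(a)=a$ for the arrows $a$ of $I$. The preprojective relations then force $\varphi_p(a^*)=\kappa a^*$ for a single scalar $\kappa$. Proposition 6.2 will show that $\kappa=1$. The potential $W_f$ is always formed with the normalized cycles.

**Corollary 5.6.**

1. *Let $r$ be an internal edge with distinct endpoints $p,q$. Then $H_*(\varepsilon_r\mathscr G_0\varepsilon_r)$ is free over $H_*(\Pi)$ on $1$ and the $c_p^n,c_q^n$ with $n\geq1$, and $c_pc_q=c_qc_p=0$ in it. For an endpoint on the boundary, the corresponding elements are omitted.*
2. *$\mathscr G_0\varepsilon_h\in\operatorname{Add}(\Pi)$ for every boundary edge $h$.*
3. *The quotient of $H_0(\mathscr G_0)$ by powers of all the $c_p$ is finite dimensional. For an admissible grading with all $\gamma_p>0$, each $H_n(\mathscr G_0)$ has weights bounded below and finite dimensional weight spaces.*

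*Proof.* Apply Lemma 5.2. In part 1, the only non-zero summands correspond to full turns around $p$ or $q$. The mixed products contain two consecutive corners of one triangle, so they vanish by (P1). In part 2, there are finitely many non-zero summands, since they turn around a boundary marked point. Each lies in $\operatorname{Add}(\Pi)$. For part 3, all summands arise from finitely many by inserting full turns around a puncture. ∎

## 6 Deforming the potential at the punctures

Let $\mathscr G$ be the completed relative Ginzburg algebra of $(Q,F,W_f)$, and assume (1.1) if $\mathbf S$ is closed. This section is devoted to the following result.

**Theorem 6.1.** *If all $\lambda_p$ are regular, then $(Q,F,W_f)$ is Jacobi-finite, non-degenerate, and satisfies the conditions of Theorem 3.1. If there are no punctures, $W_0$ is rigid.*

### 6.1 A partial completion

Using Lemma 5.5, we fix an admissible grading $\deg$. If $\partial\mathbf S\neq\emptyset$, we take $\omega=0$ and all $\gamma_p=1$. Otherwise we take $\omega=1$ and all $\gamma_p>1$, which is possible by (1.1).

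Let $\check{\mathscr G}\subset\mathscr G$ consist of the sums of homogeneous elements of $\mathscr G_0$ with $\deg\to+\infty$. It is a dg subalgebra satisfying (2.1). Its differential is $d=d_0+d_1$, where $d_1b^\vee=\partial_b(W_f-W_0)$, and $d_1$ strictly raises $\deg$. The filtration $\operatorname{Fil}^n$ by $\deg\geq n$ is exhaustive and complete, with associated graded $\mathscr G_0$. So acyclicity and quasi-isomorphisms can be deduced from the associated graded.

Let $r$ be an internal edge with distinct endpoints $p,q$. Index the components of $c_p,c_q,f_p,f_q$ by the vertices of $r$; this does not affect regularity. Put $\theta_{p,i}(z)=zf_{p,i}'(z)$.

The image of $t_i$ is a sum of terms $e_i[b,b^\vee]e_i$. The sum runs over the non-side arrows of one adjacent triangle, and possibly some side arrows. The cycles $c_p$ and $c_q$ contain no side arrows. They cross $r$ once, in opposite directions, and no other puncture cycle meets $r$. Therefore
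$$dt_i=\mu_i\mp\big(\theta_{p,i}(c_{p,i})-\theta_{q,i}(c_{q,i})\big).\tag{6.1}$$
The second term is absent if $q\in\partial\mathbf S$. Composing with the automorphism $(a,a^*,t)\mapsto(a,-a^*,-t)$ of $\Pi$ if necessary, we may take the upper sign.

### 6.2 The neighborhood of a puncture

Fix a puncture and drop it from the notation. Let $\mathscr K_f$ be the completed Ginzburg algebra of the doubled quiver of $I$ with added loops $c_i$ and potential
$$\sum_i\Big(c_i\mu_i-\int_0^{c_i}\theta_i(z)\,dz\Big).$$
We denote its generators of degree $1$ by $t_i$ and $\eta_\alpha$, where $\alpha$ runs over the arrows of the doubled quiver. With suitable signs,
$$dt_i=\mu_i-\theta_i(c_i),\qquad d\eta_\alpha=c\alpha-\alpha c,$$
$$d\ell=ct-tc-\sum_a(\eta_aa^*+a\eta_{a^*}-\eta_{a^*}a-a^*\eta_a).$$
Sending $c,\eta,\ell$ to zero defines a morphism $\mathscr K_f\to\Pi$. Let $\check{\mathscr K}_f$ be the partial completion for the grading in which $c,\eta,\ell$ have weight $1$ and the other generators have weight $0$.

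**Proposition 6.2.** *We have $\kappa=1$, so that $c_p$ commutes with $\Lambda$ in $H_0(\mathscr G_0)$. Suppose that $\mathbf S$ is a once-punctured polygon triangulated by radii, and that $r$ is a radius. Then there is a filtered quasi-isomorphism $\check{\mathscr K}_f\to E:=\varepsilon_r\check{\mathscr G}\varepsilon_r$ that is given on $a,a^*,t,c$ by the elements of the same name.*

*Proof.* The scalar $\kappa$ depends only on the sequence of corners and edges around $p$. We may thus compute it in the punctured polygon glued from copies of these triangles.

Let $\operatorname{wt}_0$ be an admissible grading with $\omega=1$ and $\gamma_p=0$. Then $d_1$ lowers $\operatorname{wt}_0$ by $1$. Let $E_{\leq w}$ be the closed subcomplex spanned by the paths with $\operatorname{wt}_0\leq w$. Corollary 5.6(1) gives three facts:

- $\operatorname{Fil}^2E_{\leq-1/2}$ is acyclic;
- $\operatorname{Fil}^2E_{\leq0}$ has homology only in degree $0$;
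- $H_*(E_{\leq0})=k[[c]]^I$.

Choose a homogeneous $\eta^0_\alpha$ with $d_0\eta_\alpha^0=c\alpha-\varphi_p(\alpha)c$. Then $d_1\eta_\alpha^0\in\operatorname{Fil}^2E_{\leq-1/2}$. We can correct $\eta^0_\alpha$ by an element of this complex to obtain $\eta_\alpha$ with $d\eta_\alpha=c\alpha-\varphi_p(\alpha)c$. If $I=A_1$, define $\kappa$ by $ct=\kappa tc$ in $H_1(\mathscr G_0)$. Put
$$\sigma=ct-\kappa tc-\sum_a(\eta_aa^*+a\eta_{a^*}-\eta_{a^*}a-\kappa a^*\eta_a).$$
By (6.1), $d\sigma=(\kappa-1)\sum_ic_i\theta_i(c_i)$.

The leading term of $\sigma$ is a $d_0$-cycle with $\operatorname{wt}_0=1$. It is of the form $d_0\ell^0$ with $\ell^0$ homogeneous. For $I=A_1$ this holds by the choice of $\kappa$. In the other types it holds because $H_1(\Pi)$ vanishes in weight $1$.

Now $\sigma-d\ell^0\in\operatorname{Fil}^2E_{\leq0}$, so $d\sigma$ vanishes in $k[[c]]^I$. As $\kappa$ does not depend on $f$, taking $f\neq0$ gives $\kappa=1$. Then $\sigma-d\ell^0$ is a cycle of degree $1$ in $\operatorname{Fil}^2E_{\leq0}$, hence a boundary there. This yields $\ell$ with $d\ell=\sigma$, and defines the morphism.

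The associated graded of $\check{\mathscr K}_f$ is the tensor algebra over $\Pi$ of the standard bimodule resolution of $\Pi$. Its homology is $H_*(\Pi)[c]$. By Corollary 5.6(1), the morphism is a quasi-isomorphism. ∎

The rotations of $c_p$ also commute with $\Lambda$, since the automorphisms they induce are conjugate to $\varphi_p$.

**Corollary 6.3.** *In $H_0(\mathscr G_0)$, every cycle is a linear combination of commutators and the $c_{p,i}^n$ with $n\geq1$.*

*Proof.* By rotation and Proposition 5.3(3), it suffices to treat $\varepsilon_r\mathfrak m\varepsilon_r$ for an edge $r$. By Lemma 5.2, this space is spanned by elements $uy$, where $u\in\Lambda$ and $y$ is a product of consecutive corners around a marked point.

If $y=1$ or $y=c_p^n$, use (Λ1) and Proposition 6.2. Otherwise $r$ is a loop, and $y$ leaves and returns through the same side $h$. A rotation of $uy$ then contains $x_hux_{h-1}$, which vanishes by (P1). ∎

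### 6.3 Nilpotence of the puncture cycles

Let $R$ be $k$ or $\mathcal O$. Allow $f$ to have coefficients in $R$, and assume that the $\lambda_p$ are regular modulo the maximal ideal. Form $\check{\mathscr G}$ over $R$. Let $\bar J$ be the quotient of its part in homological degree $0$ by the closure of the boundaries.

**Proposition 6.4.** *Each $c_p$ is nilpotent in $\bar J$.*

*Proof.* Suppose first that $\mathbf S$ is closed with at most two punctures. Then $g\geq1$, so $\mathbf S$ has a connected unramified triple cover. The quiver, the potential and $\deg$ lift to it, and relations on the cover project to relations on $\mathbf S$. We may therefore assume that $\mathbf S$ has boundary or at least three punctures.

Choose an edge $r$ from $p$ to a marked point $q\neq p$, and put $c_q=0$ if $q\in\partial\mathbf S$. By Lemma 5.5 and (1.1), there are two admissible gradings with $\omega=1$:

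- $\operatorname{wt}_0$, with $\gamma_p=\gamma_q=0$;
- $\operatorname{wt}_1$, with $\gamma_p=\gamma_q=1$ and $\gamma_{p'}>1$ at all other punctures.

Let $\mathfrak B$ be the basis $\{u,uc_p^n,uc_q^n\}$ of $\varepsilon_rH_0(\mathscr G_0)\varepsilon_r$, where $u$ runs over a basis of $\Lambda$ consisting of paths. All its elements have $\operatorname{wt}_0\geq0$.

Let $y\in\varepsilon_r\,kQ\,\varepsilon_r$ be homogeneous for $\deg$, $\operatorname{wt}_0$ and $\operatorname{wt}_1$. Write it homogeneously as a combination of elements of $\mathfrak B$ plus $d_0y'$. In $\bar J$, replace $d_0y'$ by $-d_1y'$ and repeat. This expresses $y$ as a convergent combination of elements of $\mathfrak B$. Each repetition changes weights by amounts $n\gamma_{p'}-\omega$ with $n\geq1$. In particular, it never lowers $\operatorname{wt}_1$. If it preserves $\operatorname{wt}_1$, it lowers $\operatorname{wt}_0$ by $1$.

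Let $E^n\subset\varepsilon_r\bar J\varepsilon_r$ be the closed span of the paths with $\operatorname{wt}_1\geq n$, for $n\in\frac12\mathbb N$. This filtration is multiplicative. By the above, $E^n$ is also the closed span of the elements of $\mathfrak B$ with $\operatorname{wt}_1\geq n$. Since $\deg\to\infty$ along $\mathfrak B$, we have $\bigcap_nE^n=0$.

The elements $[c_p,\alpha]$, $[c_q,\alpha]$, $c_pc_q$ and $c_qc_p$ vanish in $H_0(\mathscr G_0)$ and have $\operatorname{wt}_0\leq\frac12$. In their expansions, a term of the same $\operatorname{wt}_1$ would have negative $\operatorname{wt}_0$. So they vanish in $\operatorname{gr}E$. By (6.1), we also have in $\operatorname{gr}E$
$$\mu_i=(\lambda_{p,i}c_p-\lambda_{q,i}c_q)e_i.$$

By Section 2.3, a power of $\delta(\lambda_pc_p-\lambda_qc_q)$ vanishes in $\operatorname{gr}E$. Multiply it by $c_p$, and use that $c_pc_q=0$ and that $\delta(\lambda_p)$ is a unit. This shows that $c_p$ is nilpotent in $\operatorname{gr}E$, and likewise $c_q$. Hence $E^n=E^{n+1/2}$ for all large $n$, which forces $E^n=0$. As $c_p^n\in E^n$, the claim follows. ∎

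*Proof of Theorem 6.1.* Take $R=k$. The associated graded of $\bar J$ for $\operatorname{Fil}$ is a quotient of $H_0(\mathscr G_0)$ in which the $c_p$ are nilpotent. So $\bar J$ is finite dimensional, by Corollary 5.6(3).

Applying Corollary 6.3 successively in increasing $\deg$ shows that $\mathfrak m\subset\bar J$ is spanned by commutators and the nilpotent elements $c_{p,i}^n$. By Lemma 4.2, $\mathfrak m$ is nilpotent.

We claim that $H_0(\check{\mathscr G})=\bar J$. The homological perturbation lemma gives a filtered homotopy equivalence between $\check{\mathscr G}$ and the completion of $H_*(\mathscr G_0)$, equipped with a filtered differential. By Corollary 5.6(3), the terms of the latter complex are products of finite dimensional spaces. A continuous linear map between such spaces has closed image. So the boundaries in $\check{\mathscr G}$ are closed, as claimed.

Lemma 2.1 now gives $\check{\mathscr G}\simeq\mathscr G$. In particular, $\mathscr G$ is Jacobi-finite.

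Next we apply Theorem 4.1, taking as the $z_j$ the finitely many $c_{p,i}^n$ that are non-zero in $\bar J$. The first hypothesis holds because the Jacobian algebra of $(Q,W_f)$ is a quotient of $\bar J$. Each potential $U$ in the second hypothesis has the form $W_{\tilde f}$, for a lift $\tilde f$ of $f$. The algebra $\bar J$ formed over $\mathcal O$ maps to $J(U)$, so Proposition 6.4 gives the required nilpotence. If there are no punctures, no $z_j$ occur and $W_0$ is rigid.

It remains to verify condition 5 of Theorem 3.1, which is vacuous for closed $\mathbf S$. For a boundary edge $h$, the algebra $\Pi$ lies in $\deg=0$. So $\check{\mathscr G}\varepsilon_h$ is filtered by $\Pi$-submodules. By Corollary 5.6(2), the graded pieces lie in $\operatorname{Add}(\Pi)$ and almost all are acyclic. Since $\Pi$ is connective, $\operatorname{Add}(\Pi)$ is closed under extensions. Hence $\mathscr G\varepsilon_h\in\operatorname{Add}(\Pi)$. ∎

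## 7 The cosingularity category as a topological Fukaya category

Assume that all $\lambda_p$ are regular and that no edge of $\mathcal T$ has both ends at punctures. Such a triangulation exists if $\partial\mathbf S\neq\emptyset$ and $\mathbf S$ is not a monogon: stack once-punctured digons along a boundary edge, and triangulate what remains.

Removing the edges at the punctures decomposes $\mathbf S$ into triangles and once-punctured $m$-gons with $m\geq2$. Let $\mathbf G$ be the dual ribbon graph. For a vertex $v$ of $\mathbf G$, let $\mathscr G_v$ be the relative Ginzburg algebra of the corresponding piece.

We use the following description of perverse schobers [CHQ23, Chr25a]. At a vertex with halfedges $h\in\mathbb Z/m$ in clockwise order, the restriction functors $F_h$ have left adjoints. They also have right adjoints $R_h$, which again have right adjoints. The conditions are:

- $R_h$ is fully faithful and $F_{h+1}R_h$ is an equivalence;
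- $F_{h'}R_h\simeq0$ for $h'\neq h,h+1$;
- the right adjoint of $R_h$ has the same kernel as $F_{h+1}$.

The category of vanishing cycles $\mathcal V_h$ is the common kernel of the $F_{h'}$ with $h'\neq h$. The spherical functor is the restriction of $F_h$ to $\mathcal V_h$. Up to equivalence, $\mathcal V_h$ does not depend on $h$.

**Theorem 7.1.** *The categories $\operatorname{Ind}\operatorname{CoSing}(\mathscr G_v)$ and $\operatorname{Ind}\mathcal C_I$, together with the restriction functors, form a $\mathbf G$-parametrized perverse schober. Its global sections are $\operatorname{Ind}\operatorname{CoSing}(\mathscr G)$, and the compact ones form $\operatorname{CoSing}(\mathscr G)$. Its singularities are exactly the punctures. The spherical functor at $p$ is the functor*
$$\operatorname{Ind}\operatorname{CoSing}(\mathscr K_{f_p})\longrightarrow\operatorname{Ind}\mathcal C_I$$
*induced by extension of scalars along $\mathscr K_{f_p}\to\Pi$.*

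**Lemma 7.2.** *Let $\mathbf S$ be an unpunctured $m$-gon, or a once-punctured $m$-gon triangulated by radii.*

1. *$\mathscr G$ is an $m$-gon in the sense of Definition 5.1.*
2. *Restriction of local modules to the sides satisfies the axioms of a perverse schober.*
3. *Let $\mathcal D_h\subset\mathcal D(\mathscr G)$ consist of the modules vanishing on all sides other than $h$. Then $\mathcal V_h$ is the quotient of $\mathcal D_h$ by the localizing subcategory generated by its finite modules.*

*Proof.* (1) The trajectory from the boundary edge $h$ to $h+1$ meets each triangle at most once. Suppose it enters a triangle $G$ through the side $j$, and let $w$ be a vertex of that triangle. By Lemma 5.2, $e_w\mathscr G_0\varepsilon_h$ and $\varepsilon_{h+1}\mathscr G_0e_w$ are obtained from $e_wG\varepsilon_j$ and $\varepsilon_{j+1}Ge_w$ by multiplying with corners. For the other triangles, both vanish.

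So (P1)–(P3) for $\mathscr G_0$ follow from Proposition 5.3. They pass to $\check{\mathscr G}\simeq\mathscr G$, since the modules involved have only finitely many non-acyclic graded pieces.

(2) Let $\operatorname{ind}_h=-\otimes_\Pi\varepsilon_h\mathscr G$ be the left adjoint of $\operatorname{res}_h$. By (P2) and (P3), the right adjoint of $\operatorname{res}_h$ is $\operatorname{ind}_{h+1}$, up to an autoequivalence of $\mathcal D(\Pi)$. With (P1), this gives the axioms for the derived categories.

All these functors preserve finite modules. Hence their right adjoints preserve local modules, and the whole chain of adjunctions restricts.

(3) The left adjoint of $\mathcal D_h\subset\mathcal D(\mathscr G)$ takes successive cofibers of the counits $\operatorname{ind}_{h'}\operatorname{res}_{h'}\to\operatorname{id}$, for $h'=h-1,h-2,\dots,h+1$. It preserves finite modules. So an object of $\mathcal D_h$ is local if and only if it is right orthogonal to the finite modules in $\mathcal D_h$. ∎

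*Proof of Theorem 7.1.* By Lemma 7.2, we have a perverse schober.

*Global sections.* The formulas in the proof of Lemma 5.4 define a morphism from the gluing of the $\check{\mathscr G}_v$ to $\check{\mathscr G}$. Consider the resulting map (5.1) with target $\check{\mathscr G}$. The sum is finite, because every trajectory now turns around a boundary marked point. Each tensor factor has finitely many non-acyclic graded pieces, so the source is complete for the induced filtration. On associated graded objects, the map is a quasi-isomorphism by Lemmas 5.2 and 5.4.

Hence $\mathscr G$ is the gluing of the $\mathscr G_v$. So $\mathcal D(\mathscr G)$ is the limit of the $\mathcal D(\mathscr G_v)$ and $\mathcal D(\Pi)$ along the restriction functors.

By (5.1) and (P3), $\mathscr G$ is perfect as a left module over each $\mathscr G_v$. Induction from $\mathscr G_v$ thus preserves finite modules, and restriction preserves local modules. Conversely, suppose that all restrictions of $M$ are local. For finite $N$, the complex $\operatorname{RHom}(N,M)$ is then a limit of zero complexes, so $M$ is local.

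This identifies the global sections with $\operatorname{Ind}\operatorname{CoSing}(\mathscr G)$. By Lemma 3.3, $\operatorname{CoSing}(\mathscr G)\simeq\mathcal F^{\rm rel}$ is idempotent complete, so it is the subcategory of compact objects.

*Triangles.* By Proposition 5.3(2), $\mathcal D_3$ is generated by finite modules. So the vanishing cycles are zero. Equivalently, a local module that vanishes on two sides is zero.

*Punctures.* Let $v$ be the polygon around $p$, and $r$ the radius following the side $0$. By Lemma 5.2 and the filtration, $\varepsilon_r\mathscr G_v$ lies in $\mathcal D_0$. By Proposition 6.2 and Lemma 2.1, $\varepsilon_r\mathscr G_v\varepsilon_r\simeq\mathscr K_{f_p}$. Restriction to $r$ therefore exhibits $\mathcal D(\mathscr K_{f_p})$ as the quotient of $\mathcal D_0$ by the subcategory $\mathcal N$ of modules that also vanish on $r$.

We show that $\mathcal N$ is generated by finite modules. Deleting the vertices on $r$ deletes the terms $f_{p,i}(c_{p,i})$. By Lemma 2.1, $\mathcal N$ is thus the category $\mathcal D_0$ of the unpunctured polygon obtained by cutting along $r$. A local module in that category restricts to local modules on the triangles. Starting at the cut, it vanishes on two sides of one triangle after another, so it is zero. Lemma 7.2(3) gives the claim.

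The simple $\mathscr K_{f_p}$-modules are restrictions of simple modules in $\mathcal D_0$. Dividing by the finite modules, we see that induction from $r$ gives an equivalence $\operatorname{Ind}\operatorname{CoSing}(\mathscr K_{f_p})\simeq\mathcal V_0$.

Under this equivalence, the spherical functor is induced by tensoring with $M=\varepsilon_r\check{\mathscr G}_v\varepsilon_0$. Only one graded piece $\operatorname{gr}^nM$ is not acyclic, and it is an invertible corner bimodule. Thus $M\simeq\operatorname{Fil}^nM\simeq\operatorname{gr}^nM$ as bimodules. The algebra $\check{\mathscr K}_{f_p}$ acts on the last term through $\Pi$. This identifies the functor, up to an autoequivalence of its target. The functor is non-zero, so $p$ is a singularity. ∎

## 8 Further directions

We list the questions that this article does not settle.

In type $A$ with the linear orientation, the reduced quivers above are those of Fock–Goncharov [FG06]. In the other types they are expected to agree with those of Goncharov–Shen [GS19]; see [KL25, Chr25b]. We do not prove this comparison.

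We have not determined how $f$ transforms under flips of $\mathcal T$. Nor have we described the potentials with non-regular $\lambda_p$. Finally, Theorem 7.1 does not cover punctured monogons or closed surfaces. For the latter, perverse schobers parametrized by ribbon graphs do not suffice.
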